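# The Growth of Module and Submodule Categories

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $A$ be a finite ring. We show that the number of $A$-modules of order at most $n$ either is bounded by a polynomial in $n$, or lies between two functions of the form $n^{c\log n}$. The same gap occurs for submodule categories. We also show that every tame algebra over an algebraically closed field has at most exponential growth: the indecomposable modules of dimension at most $d$ lie in at most $c^d$ one-parameter families, and at most $c^d$ of them differ from their Auslander–Reiten translate. Up to the constants, the polynomial and the exponential bound are best possible.

---

Let $A$ be an artin algebra and $Q$ a finitely generated injective $A$-module. We denote by $\operatorname{Sub}Q$ the category of submodules of finite direct sums of copies of $Q$. Two cases are of special interest. If $Q$ is a cogenerator, we obtain $\operatorname{mod}A$. If $A$ is the ring of triangular $2\times2$-matrices over $\Lambda$ and $Q$ is the identity map of an injective cogenerator of $\operatorname{mod}\Lambda$, we obtain the submodule category $\mathcal S(\Lambda)$. For $\Lambda=\mathbb Z/p^e$, this is Birkhoff's category of subgroup embeddings [B].

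The usual definitions of tame and wild need a base field. Ringel and Schmidmeier [RS1] therefore used controlled wildness, and proved it for $\mathcal S(\mathbb Z/p^e)$ with $e\ge7$. The case $e=6$ was recently reduced by Schlegel [Sc] to the tame category described in [RS2]. For a finite ring there is a more elementary way to measure a classification problem, namely to count isomorphism classes. We prove that this count always separates the categories $\operatorname{Sub}Q$ into two classes, with nothing in between (Theorem 2).

Over an algebraically closed field, Drozd's theorem [D] provides the two classes, but it does not say how large a tame problem can be. Exponentially many one-parameter families occur already in the work of Gelfand and Ponomarev [GP]. A general upper bound was given by Brüstle [Br]. The best one we know is due to Brüstle and Sergeichuk [BS], and has the form $c^{d^2}$ in dimension $d$. In the last section we replace it by $c^d$ (Theorem 3).

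We use matrix reductions, in a form close to Crawley-Boevey's reductions for artinian rings [CB2]. Treating the entries of a matrix in the order given by invariant flags is the idea of Belitskii's algorithm. Sergeichuk [Se] applied it to tame problems, and the trees which occur below are modelled on the links in his canonical matrices. The new point is to choose the flags so coarsely that they do not see eigenvalues. The whole reduction then takes only exponentially many steps.

## Growth

Modules are finitely generated right modules. If $A$ is a finite ring, let $a(n)$ be the number of isomorphism classes in $\operatorname{Sub}Q$ of modules with at most $n$ elements.

Now let $A$ be a finite-dimensional algebra over an algebraically closed field $k$. A *one-parameter family* is the set of fibres $k[T]/(T-\lambda)\otimes L$ of a $k[T]$-$A$-bimodule $L$ which is free of finite rank over $k[T]$.

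**Definition.** Let $\mu_A(d)$ be the least number of one-parameter families which contain almost all indecomposable modules of dimension $d$. The algebra is *tame* if all the numbers $\mu_A(d)$ are finite.

## The Setting

Let $R$ be a commutative local artinian ring whose residue field $k$ is finite or algebraically closed. Let $\Gamma$ be an $R$-algebra and $M$ a $\Gamma$-bimodule on which $R$ acts centrally, both of finite length over $R$. The letter $c$ stands for constants which depend only on these two lengths and, if $k$ is finite, on $|k|$. Its value may change from line to line.

An *object* $X=(P,x)$ consists of a projective $\Gamma$-module $P$ and a homomorphism $x\colon P\to P\otimes_\Gamma M$. Its *size* is the number of indecomposable summands of $P$. Given a second object $Y=(P',y)$, put
$$\Gamma(X,Y)=\operatorname{Hom}_\Gamma(P,P'),\qquad M(X,Y)=\operatorname{Hom}_\Gamma(P,P'\otimes M),$$
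and define $\delta\colon\Gamma(X,Y)\to M(X,Y)$ by $\delta h=yh-hx$. Then $\delta(gh)=\delta(g)h+g\delta(h)$. The *morphisms* $X\to Y$ are the maps $h$ with $\delta h=0$.

A *chart* $(X,E,N)$ consists of an object $X$, a subalgebra $E\subseteq\Gamma(X,X)$ and an $E$-subbimodule $N\subseteq M(X,X)$ such that

- $\delta E\subseteq N$, and
- for all $r$, each morphism between two objects in $x^{\oplus r}+\operatorname{Mat}_r(N)$ belongs to $\operatorname{Mat}_r(E)$.

There are two ways to get new charts. We may replace $x$ by any element of $x+N$. We may also replace $N$ by a subbimodule $N'$ and $E$ by $\{h\in E\mid\delta h\in N'\}$.

With $J=\operatorname{rad}E$, the *top* of the chart is the pair
$$S=E/J,\qquad B=N/(JN+NJ+\delta J).$$
By the product rule, $B$ is an $S$-bimodule.

**Lemma 1.** *The isomorphism classes in $x^{\oplus r}+\operatorname{Mat}_r(N)$ are the orbits of $\operatorname{GL}_r(E)$. This action induces an affine action of $\operatorname{GL}_r(S)$ on $\operatorname{Mat}_r(B)$.*

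*Proof:* The first assertion follows from the definition. Writing $x$ for $x^{\oplus r}$, we have
$$g(x+b)g^{-1}=x+gbg^{-1}-\delta(g)g^{-1}.$$
This induces an action on $\operatorname{Mat}_r(B)$, and $1+\operatorname{Mat}_r(J)$ acts trivially. ∎

We call $(\Gamma,M)$ *narrow* if $\dim_kB\le\dim_kS$ for every chart. The key to the gap theorem is the following result.

**Theorem 1.** *If $k$ is finite and $(\Gamma,M)$ is narrow, then there are at most $c^d$ isomorphism classes of objects of size at most $d$.*

The proof occupies the next three sections. The number $d$ is fixed throughout, and no constant depends on it. Until Lemma 2, the field $k$ may also be algebraically closed.

## The Height Functors

Call a quiver, possibly infinite, *tame* if all its finite connected subquivers are Dynkin or Euclidean. Oriented cycles, including the loop, count as Euclidean. We need the following facts over an algebraically closed field, see [DR]. For oriented cycles they follow from the Jordan normal form.

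**(Q1)** An indecomposable representation of a tame quiver is determined by its dimension vector, unless this is an imaginary root. In that case the support is Euclidean, say with $n$ vertices. There is then a line $W+\lambda\alpha$ of pairwise non-isomorphic indecomposables, defined over the prime field, which contains all indecomposables of this dimension vector with at most $n+2$ exceptions. (It comes from the embedding of the Kronecker modules.)

**(Q2)** The indecomposables of a Euclidean quiver are preprojective, regular or preinjective, and no non-zero map goes backwards in this order. For an oriented cycle, all are called regular. The regular indecomposables are uniserial in the abelian category of regular representations. In type $\widetilde A$, non-zero maps between preprojective indecomposables are injective, and those between preinjective indecomposables are surjective.

A *species* consists of finite field extensions $S_a$ of $k$ and finite-dimensional $S_b$-$S_a$-bimodules $B_{ba}$ on which $k$ acts centrally. A representation $W$ is given by $S_a$-spaces $W_a$ and $S_a$-linear maps $W_a\to W_b\otimes_{S_b}B_{ba}$. Its *rank* is $m=\sum_a\dim_{S_a}W_a$, assumed to be finite.

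Extending scalars to $\bar k$ turns the species into a quiver $\Delta$ with a Galois action. We call the species tame if $\Delta$ is tame. An indecomposable $W$ becomes the direct sum of the distinct conjugates of an indecomposable representation $W'$ of $\Delta$, and $W'$ determines $W$.

Filtrations $V^{\ge\eta}$ will be decreasing and indexed by a finite linearly ordered set. The *heights* of $V$ are the indices $\eta$, each counted with the length of $\operatorname{gr}_\eta V=V^{\ge\eta}/V^{>\eta}$ as its multiplicity. A map *raises heights* if it sends the term of index $\ge\eta$ into the term of index $>\eta$, for all $\eta$.

**Proposition 1.** *There are a finite linearly ordered set $\Omega$ with an element $0$, and an absolute constant $c_0$, with the following property. For every tame species and every direct sum $W$ of indecomposables of rank at most $d$, the $S_a$-spaces $W_a$ have filtrations indexed by $\Omega$ such that:*

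1. *Morphisms preserve the filtrations, and radical morphisms raise heights.*
2. *A representation of rank $1$ has height $0$.*
3. *The indecomposables of rank $m$, over all tame species together, have at most $c_0^m$ different multisets of heights.*

*Proof:* Let $W$ be indecomposable of rank $m$. Representations of non-Euclidean components of $\Delta$ will be called preprojective.

We first show that $\dim W'\le24m$ if $W'$ is not regular. Only finite $k$ needs an argument. Let $G$ be the group of permutations of the vertices of the component of $W'$ which are induced by the Galois group. Let $G_0\subseteq G$ be the stabilizer of the dimension vector of $W'$. Then $|G_0|\le24$. For a tree, we even have $|G|\le24$, since $G$ has finite orbits. On a cycle, the dimension vector is a constant plus the indicator function of a proper arc, so $|G_0|\le2$. The dimension of $W\otimes\bar k$ on this component is at least $|G/G_0|\dim W'$ and at most $|G|m$. This proves the claim.

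We now define preliminary heights on $W'$. They are pairs of integers, ordered lexicographically. The first entry is $-1$, $0$ or $1$, according as $W'$ is preprojective, regular or preinjective. For the second entry there are three cases.

*Regular representations.* If $W'$ has regular length $r$, its $j$-th regular composition factor from the top gets the entry $2j-r$. A map between representations of regular lengths $r,r'$ whose image has regular length $i$ increases this entry by $r+r'-2i$. This is positive unless the map is invertible.

*Other representations of a cycle.* We use $\dim W'$ for preprojective and $-\dim W'$ for preinjective representations. By (Q2), radical maps raise heights.

*Other representations of a tree.* Let $\mathbb T$ be the rooted oriented tree in which each vertex has four children joined to it by incoming arrows and four joined by outgoing arrows. Let $\mathcal W$ be the set of its indecomposable representations which have dimension at most $24d$, are non-zero at the root, have tame support, and have a real root as dimension vector. This set is finite. Hence the functor "evaluation at the root" on $\operatorname{add}\mathcal W$ has a finite radical series.

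Embed the component of $W'$ into $\mathbb T$, sending $a$ to the root, and use this series to filter $W'_a$. Radical maps then raise heights. Any two embeddings differ by an automorphism of $\mathbb T$, so the filtration does not depend on the embedding. The heights which occur depend only on the support and the dimension vector of $W'$.

In all three cases the filtrations are preserved by isomorphisms and commute with the Galois action. They therefore extend to direct sums and descend to $W$, and (1) holds.

The set of heights of $W$ is that of $W'$. In the first case it is determined by $r$, and $r\le m$ because there are $r$ different heights. In the other cases it is determined by the first entry together with either a number at most $24m$, or an oriented tree with a dimension vector of total dimension at most $24m$. There are at most $2^m$ choices for the multiplicities. This gives (3).

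It remains to normalize. All representations of rank $1$ supported at a vertex $a$ have the same height $\eta_a$. Indeed, there is only one of them unless $B_{aa}\ne0$. In that case the components over $a$ are oriented cycles, and $r=1$. On the spaces $W_a$, replace the height $\eta$ by $(-1,\eta)$, by $0$, or by $(1,\eta)$, according as $\eta<\eta_a$, $\eta=\eta_a$ or $\eta>\eta_a$. This preserves (1), gives (2), and multiplies the bound in (3) by at most $3^m$. ∎

## From Matrices to Representations of Quivers

Assume that $(\Gamma,M)$ is narrow. Let $M=M_0\supset M_1\supset\dots\supset M_\ell=0$ be the radical series of the bimodule $M$, and write $\bar P=P/\operatorname{rad}P$.

For each *time* $t=0,1,\dots$ we construct a class $\mathcal K_t$ of objects, closed under isomorphisms, and subgroups $N_t(X,Y)\subseteq M(X,Y)$ for $X,Y\in\mathcal K_t$. Both decrease with $t$. Put
$$\Gamma_t(X,Y)=\{h\in\Gamma(X,Y)\mid\delta h\in N_t(X,Y)\}.$$
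The following conditions will hold.

**(a)** With the $\Gamma_t(X,Y)$ as sets of maps, $\mathcal K_t$ is a Krull–Schmidt category, and $N_t$ is a bimodule over it. The class $\mathcal K_t$ contains all objects of size at most $d$, and its indecomposables have size at most $d$. If $(P,x)\in\mathcal K_t$ and $x'\in x+N_t(X,X)$, then $1_P$ is an isomorphism $(P,x)\to(P,x')$ in $\mathcal K_t$.

**(b)** For $X\in\mathcal K_t$, the module $\bar P$ has a filtration indexed by $\Omega^t$, with the lexicographic order. Maps in $\mathcal K_t$ preserve the filtrations, and radical maps raise heights. We write $H_t\subseteq\Omega^t$ for the set of heights which occur.

**(c)** There are an index $j$ and a set $U_t\subseteq H_t\times H_t$, closed under lowering the first and raising the second entry, such that
$$M_{j+1}(X,Y)\subseteq N_t(X,Y)\subseteq M_j(X,Y)$$
and
$$N_t(X,Y)/M_{j+1}(X,Y)=\sum_{(\beta,\gamma)\in U_t}\operatorname{Hom}_\Gamma\big(\bar P/\bar P^{>\beta},\ \bar P'^{\,\ge\gamma}\otimes M_j/M_{j+1}\big).$$

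At time $0$ we take all objects, $N_0=M$, and the trivial filtrations. The isomorphism classes of indecomposables in $\mathcal K_t$ are called the *vertices at time $t$*. By (a), the triple $(X,\Gamma_t(X,X),N_t(X,X))$ is a chart for every $X\in\mathcal K_t$.

Here is the step from $t$ to $t+1$. If $U_t$ is empty, we replace $j$ by $j+1$ and $U_t$ by $H_t\times H_t$; this does not change $N_t$. We stop when $j=\ell$. Otherwise choose $(\beta,\gamma)\in U_t$ with $\gamma$ minimal, and with $\beta$ maximal for this $\gamma$. Define $N_{t+1}$ by deleting this pair from $U_t$.

By (b), $N_{t+1}$ is a bimodule over $\mathcal K_t$, and the radical $\mathcal J$ of $\mathcal K_t$ annihilates $N_t/N_{t+1}$ on both sides. Choose representatives $T_a$ of the vertices at time $t$, and put
$$S_a=\Gamma_t(T_a,T_a)/\mathcal J(T_a,T_a),\qquad B_{ba}=\big(N_t/(N_{t+1}+\delta\mathcal J)\big)(T_a,T_b).$$
This is a species. Note that
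$$B_{ba}\ne0\quad\text{implies that $\beta$ is a height of $T_a$ and $\gamma$ is a height of $T_b$.}\tag{$*$}$$

*The species is tame.* Apply narrowness to the charts at the objects $\bigoplus T_a^{m_a}$. It shows that the Tits form of $\Delta$ is non-negative on all non-negative Galois invariant vectors. For a finite Galois stable full subquiver, the largest eigenvalue of the symmetrized adjacency matrix has a non-negative eigenvector. Summing its conjugates makes it invariant. Thus this eigenvalue is at most $2$, and $\Delta$ is tame.

The map $\delta$ induces a derivation $S_a\to B_{aa}$. It is inner, since $S_a$ is separable over $k$. Changing $T_a$ by an element of $N_t(T_a,T_a)$, we may assume that it is zero.

Let $X\in\mathcal K_t$, and transport $x$ along an isomorphism $X\to\bigoplus T_a^{m_a}$ in $\mathcal K_t$. The result differs from the direct sum by an element of $N_t$. Its class modulo $N_{t+1}+\delta\mathcal J$ is a representation $W(X)$ of the species, with spaces
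$$W(X)_a=\Gamma_t(T_a,X)/\mathcal J(T_a,X).$$
Every representation arises in this way. A map $h\in\Gamma_t(X,Y)$ induces a morphism of representations if and only if $\delta h\in N_{t+1}+\delta\mathcal J$, that is, if and only if $h\in\Gamma_{t+1}+\mathcal J$.

Let $\mathcal K_{t+1}$ consist of those $X$ for which all indecomposable summands of $W(X)$ come from objects of size at most $d$. Then $W$ is a full functor on $\mathcal K_{t+1}$, its kernel lies in $\mathcal J$, and it reflects isomorphisms. This gives (a). It also shows that *the vertices at time $t+1$ correspond to the indecomposable representations of size at most $d$.*

The functors $\operatorname{gr}_\eta$ annihilate $\mathcal J$. Hence there are natural isomorphisms
$$\operatorname{gr}_\eta X=\bigoplus_aW(X)_a\otimes_{S_a}\operatorname{gr}_\eta T_a.$$
We refine the filtration of $\bar P$ by the filtrations of the spaces $W(X)_a$ from Proposition 1. This gives (b). Finally, (c) holds with $U_{t+1}$ the inverse image of $U_t\setminus\{(\beta,\gamma)\}$. The construction is complete.

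A vertex at time $t+1$ whose representation has rank $1$ is said to *continue* the vertex on which it is supported. Repeated continuation yields the *descendants* of a vertex; we include the vertex itself. A vertex which continues no other is called *new*. Descendants have the same size, and their heights change only by appending zeros.

## … and on to Trees

From now on we identify a height with all its extensions by zeros. Then each triple $(j,\beta,\gamma)$ is deleted at most once.

**Proposition 2.** *At most $c^s$ different heights occur in the vertices of size at most $s$, at all times together.*

*Proof:* Let $X$ be a vertex of size $s$ at time $t$. Choose a basis of its representation which is adapted to the filtrations. Each basis vector stands for a copy of a vertex at time $t-1$. The heights of $X$ are obtained from the heights of these copies by appending the height of the basis vector.

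Repeating this, we obtain a set of $s$ *atoms*. For each time $u\le t$, every atom has a height, and the atoms are partitioned into *blocks*. At time $0$ the blocks are the single atoms. In passing from $u$ to $u+1$, the blocks are joined in groups, and one element of $\Omega$ is appended to all heights in a block. For a group consisting of one block, this element is $0$.

Consider a group of $m\ge2$ blocks, formed at a step which deletes $(j,\beta,\gamma)$. Mark a block as a source if it contains an atom of height $\beta$, and as a target if it contains one of height $\gamma$. Both marks may occur. The *type* of the group is the multiset of the $m$ appended elements, each with its marks. By Proposition 1 there are at most $(4c_0)^m$ types.

The support of an indecomposable representation is connected. So by $(*)$, the $m$ members of a type can be joined by a tree whose edges go from sources to targets. For each type which occurs, fix one such tree, with a root and a linear order of its edges. Call it the *model*.

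Now draw the model on the group. In each block, attach all outgoing edges to one atom of height $\beta$, and all incoming edges to one atom of height $\gamma$. Label these edges by $j$. Doing this for all groups gives a tree on the $s$ atoms. At each atom, order the incident edges by time, and within one time as in the model.

There are at most $4^s$ rooted plane trees with $s$ vertices, and the product of the degrees of such a tree is at most $2^s$. Allowing for orientations and labels, at most $(16\ell)^s$ decorated trees occur.

It remains to bound the number of ways to recover the heights from a decorated tree. The sequence of deleted triples is the same for all $X$. Suppose that the blocks and heights at time $u$ are known, and that $(j,\beta,\gamma)$ is deleted next. Then the edges drawn at this step are exactly those which

- have label $j$,
- join different blocks, and
- go from height $\beta$ to height $\gamma$.

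Indeed, edges drawn earlier lie inside blocks. An edge with label $j$ drawn later has a pair of heights lying over $U_u\setminus\{(\beta,\gamma)\}$.

Thus the groups are known. For a group of $m\ge2$ blocks, choose its type and its root block. The orders at the atoms then determine the identification with the model, and hence the new heights. This requires at most $m(4c_0)^m\le(8c_0)^m$ choices. Since $\sum(m-1)=s-1$, we have $\sum m\le2s$. So each decorated tree allows at most $(8c_0)^{2s}$ outcomes, each with $s$ heights. ∎

In view of $(*)$, we obtain:

**Corollary.** *The construction stops after at most $c^d$ steps. At most $c^s$ steps produce a new vertex of size at most $s$.*

At the final time we have $N_t=0$. The vertices are then the isomorphism classes of indecomposable objects of size at most $d$.

**Lemma 2.** *Let $k$ be finite. A vertex $(P,x)$ has at most $|P|^2$ descendants at the final time.*

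*Proof:* Let $(X,E,N)$ be its chart, so that $E$ is local. Let $J$ be the radical, $S$ the residue field and $\nu$ the Loewy length of $E$. Since $P$ is a faithful $E$-module, $|S|^\nu\le|P|$. We have to count the orbits of $E^\times$ on $x+N$. Put $N^{(i)}=\sum_{a+b=i}J^aNJ^b$, so that $N^{(2\nu)}=0$.

For $x'\in x+N$ we have the chart $(X',E',N^{(i)})$, where $E'=\{h\in E\mid\delta h\in N^{(i)}\}$. The ring $E'$ is local, with radical $J'=J\cap E'$ and with residue field contained in $S$. The group $1+J'$ acts on $(x'+N^{(i)})/N^{(i+1)}$ through the translations by $\delta J'$. The set of orbits is therefore a quotient of the bimodule in the top of this chart. By narrowness it has at most $|S|$ elements.

By induction, $E^\times$ has at most $|S|^i$ orbits on $(x+N)/N^{(i)}$. Take $i=2\nu$. ∎

*Proof of Theorem 1:* Let $I(d)$ be the number of indecomposable objects of size at most $d$. By Lemma 2, it is at most $c^d$ times the number of new vertices. At most $c$ of these occur at time $0$.

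Any other new vertex corresponds to an indecomposable representation $W$ of rank at least $2$. *Its support therefore contains a vertex $T$ of size at most $d/2$.* By the Corollary there are at most $c^d$ choices for the step. Given the step, there are at most $I(d/2)$ choices for $T$, because different vertices are represented by non-isomorphic indecomposable objects.

Fix the step and $T$. Since $\dim_kS_a$ is at most $c$ times the size of $T_a$, we have $\dim_kW\le cd$. We may assume that $W'$ is non-zero at a fixed vertex of $\Delta$ over $T$. The support of $W'$ is connected, and the vertices of $\Delta$ have degree at most $4$. So there are at most $c^d$ possible dimension vectors. By (Q1), only imaginary roots need further attention.

In that case, let $n$ be the number of vertices in the support of $W'$, and $e$ the number of conjugates of $W'$. Let $F$ be the Frobenius automorphism. Then $F^e$ permutes these $n$ vertices, with order $g\le24n$. Thus $F^{eg}$ fixes the vertices and the isomorphism class of $W'$, and we may choose bases of the arrow spaces which it fixes. If $W'$ lies on the line of (Q1), its parameter is fixed by $F^{eg}$. Since $eg\le24\dim_kW$, there are at most $c^d$ possibilities.

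We have shown that
$$I(d)\le c^d\big(1+I(d/2)\big),$$
with $c$ independent of $d$. Iterating gives $I(d)\le c^d$ for a larger constant. Every object is a direct sum of indecomposables, and there are at most $2^d$ sequences of positive integers with sum at most $d$. The theorem follows. ∎

## Conclusion

We can now prove the gap theorem.

**Theorem 2.** *Let $A$ be a finite ring and $Q$ a finite injective $A$-module. Let $a(n)$ be the number of isomorphism classes in $\operatorname{Sub}Q$ of modules of order at most $n$. Exactly one of the following holds, with suitable positive constants.*

1. *$a(n)\le n^{c}$ for all $n$.*
2. *$n^{c_1\log n}\le a(n)\le n^{c_2\log n}$ for all large $n$.*

*In particular, this applies to $\operatorname{mod}\Lambda$ and to $\mathcal S(\Lambda)$, for every finite ring $\Lambda$.*

*Proof:* If $A$ is a product of rings, then $a(n)$ lies between the maximum and the product of the corresponding numbers for the factors. So we may assume that $A$ is an algebra over $R=\mathbb Z/p^e$.

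Take $\Gamma=A\times\operatorname{End}(Q)$ and $M=Q$. The objects are the homomorphisms $x\colon P\to I$ with $P$ projective and $I\in\operatorname{add}Q$. Their images belong to $\operatorname{Sub}Q$. By the uniqueness of projective covers and injective envelopes, an object is determined up to isomorphism by the modules $P$, $I$ and $\operatorname{Im}x$.

A module in $\operatorname{Sub}Q$ of order at most $n$ is the image of an object of size at most $2\log_2n$. There are at most $c^{d^2}$ objects of size at most $d$, so the upper bound in (2) always holds. If $(\Gamma,M)$ is narrow, then Theorem 1 gives (1).

Otherwise, there is a chart with $|B|\ge2|S|$. By Lemma 1, the set $x^{\oplus r}+\operatorname{Mat}_r(N)$ contains at least $|B|^{r^2}/|S|^{r^2}\ge2^{r^2}$ isomorphism classes of maps $P^r\to I^r$. Their images are pairwise non-isomorphic and have order at most $|P|^r$. This gives (2). ∎

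Both cases occur. For $e\ge7$, the construction of [RS1] turns pairs of $r\times r$-matrices over $\mathbb F_p$ into embeddings with ambient group of order $p^{25r}$. So $\mathcal S(\mathbb Z/p^e)$ satisfies (2).

On the other hand, consider $A=k[X,Y]/(XY,X^3,Y^3)$, whose modules are the sums of strings and bands [GP]. The words of length $r$ in $XY^{-1}$ and $X^2Y^{-1}$ give $2^r$ strings of dimension at most $3r+1$. For finite $k$ we are in case (1), and $a(n)$ is eventually larger than a positive power of $n$. The corresponding bands show that the exponential bound of the next section cannot be improved either.

## Tame Algebras

Let $k$ be algebraically closed. The construction above remains available, but eigenvalues can no longer be counted. We show that only few of them matter.

**Theorem 3.** *Let $A$ be a tame $k$-algebra. There is a constant $c$, depending only on $\dim A$, such that for all $d$:*

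1. *$\mu_A(d)\le c^d$.*
2. *At most $c^d$ indecomposable modules $L$ of dimension at most $d$ satisfy $\tau L\not\cong L$.*

Crawley-Boevey [CB1, Theorem D] proved that the number of modules in (2) is finite, and we will use this.

Take $\Gamma=A\times A$ and $M=A$, so that the objects are the maps $x\colon P_1\to P_0$ between projective $A$-modules. An object is determined up to isomorphism by $P_1$, $P_0$ and $\operatorname{Cok}x$. Apart from at most $2\dim A$ objects with zero cokernel, the indecomposable objects are the minimal presentations of the indecomposable modules.

We use tameness in the following form.

**(T)** *Let $\mathbb V$ be an irreducible locally closed set of maps $P_1\to P_0$. Some isomorphism class meets $\mathbb V$ in codimension at most $\dim P_0$. If all members of $\mathbb V$ are indecomposable, some class meets it in codimension at most $1$.*

Indeed, the cokernels lie in finitely many algebraic families with at most $\dim P_0$ parameters, respectively one parameter. Isomorphism is a constructible relation, so (T) follows by counting dimensions.

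In particular, $(\Gamma,M)$ is narrow. If $\dim B>\dim S$ for some chart, then Lemma 1 shows that all classes in $x^{\oplus r}+\operatorname{Mat}_r(N)$ have codimension at least $r^2$. This contradicts (T) for large $r$.

We also use the theorem that orbits of unipotent groups on affine varieties are closed [Ro]. It applies to $E^\times$ for every chart with $E$ local, since scalars act trivially.

Put $K_t(X,Y)=N_t(X,Y)/\delta\Gamma_t(X,Y)$. By the definition of $\Gamma_t$, these are subspaces of $K_0(X,Y)$. They decrease with $t$ and are stable under composition with morphisms.

Call a vertex at time $t$ *inert* if it has a representative $X$ with
$$K_t(X,Y)=0=K_t(Y,X)\qquad\text{for all }Y\in\mathcal K_t.$$
Otherwise call it *active*. If $K_t(X,X)=0$, the orbit of $x$ in $x+N_t(X,X)$ is open and closed, hence is the whole space. So an inert vertex has only one representative up to isomorphism. It meets no arrow of the quiver, and its unique continuation is again inert.

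A line of representations as in (Q1), at the step from $t$ to $t+1$, lifts to a *pencil* of objects $X_\lambda=(P,x+\lambda\alpha)$ with $\alpha\in N_t(X,X)$. Its members represent different vertices at time $t+1$.

**Lemma 3.** *In a pencil of size $s$, all but at most $cs^3$ members are inert at time $t+1$ and have a $\tau$-invariant cokernel.*

*Proof:* Write $x_\lambda=x+\lambda\alpha$. The space $N'=N_{t+1}(X_\lambda,X_\lambda)$ does not depend on $\lambda$. The condition $K_{t+1}(X_\lambda,X_\lambda)=0$ says that $N'$ lies in the image of the map $h\mapsto x_\lambda h-hx_\lambda$ on $\Gamma(X,X)$. This is decided by the rank of the map and its rank modulo $N'$. Both ranks are constant outside a set of at most $cs^2$ values of $\lambda$.

The condition holds outside this set. Otherwise, for almost all $\lambda$, there would be no open orbit in $x_\lambda+N'$. These spaces consist of indecomposable objects, and no isomorphism class meets two of them. Their union would contradict (T).

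Let $\nu$ now denote the Nakayama functor. The maps $\operatorname{Cok}x_\lambda\to\operatorname{Ker}\nu x_\lambda$ are the solutions $\theta\in\operatorname{Hom}_A(P_0,\nu P_1)$ of
$$\theta x_\lambda=0,\qquad(\nu x_\lambda)\theta=0.$$
Regard $\lambda$ as an indeterminate. By Cramer's rule, this system has a basis of polynomial solutions of degree at most $cs^2$, and it specializes to a basis for almost all values.

By Crawley-Boevey's theorem, $\operatorname{Cok}x_\lambda\cong\operatorname{Ker}\nu x_\lambda$ for almost all $\lambda$. So some polynomial solution $\theta(\lambda)$ of degree at most $cs^2$ is an isomorphism at a value where $x_\lambda$ and $\nu x_\lambda$ have their generic ranks. The ranks of these three maps drop for at most $cs^3$ values. For all other values, $\theta(\lambda)$ is an isomorphism.

Finally, let $X$ be a member with $K_{t+1}(X,X)=0$ and with an isomorphism $\theta\colon\operatorname{Cok}x\to\operatorname{Ker}\nu x$. We show that it is inert. There is a natural duality
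$$K_0(X,Y)\cong\operatorname{Hom}_A(\operatorname{Cok}y,\operatorname{Ker}\nu x)^*.$$
Let $0\ne\xi\in K_{t+1}(X,Y)$, and choose $f$ with $\xi(f)\ne0$. Lift $\theta^{-1}f$ to a morphism $g\colon Y\to X$. Then $(g\xi)(\theta)=\xi(f)\ne0$. But $g\xi\in K_{t+1}(X,X)=0$, a contradiction.

Similarly, let $0\ne\xi\in K_{t+1}(Y,X)$ and $\xi(f)\ne0$. By injectivity, $f\theta^{-1}\colon\operatorname{Ker}\nu x\to\operatorname{Ker}\nu y$ is induced by $\nu g$ for some morphism $g\colon X\to Y$. Then $(\xi g)(\theta)\ne0$, which is again impossible. ∎

A vertex has a unique continuation unless it carries a loop of the quiver. If it does, its continuations form a pencil. An active member of this pencil may carry another loop at a later time, so that the descendants branch repeatedly. The next lemma replaces Lemma 2.

**Lemma 4.** *The descendants of a vertex of size $s$ carry at most $c^s$ loops, at all times together. At any one time, at most $c^s$ of them are active.*

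*Proof:* An active descendant is determined by the last loop before it and an active member of the pencil of this loop. If there is no earlier loop, the descendant is unique. So by Lemma 3, the second assertion follows from the first. Induction on time also shows that there are only finitely many active descendants at each time.

Let the first loop occur at time $t$, and let $(Y,E,N)$ be the chart at this time. By (c), the space $N$ is spanned by matrices over $A$ with one non-zero entry. So we may represent the loop by an element $\alpha\in N$ whose rank, as a $k$-linear endomorphism of $P=P_1\oplus P_0$, is at most $\dim A$. By Lemma 3 we may assume that $Y=(P,y)$ is inert at time $t+1$. Then $[y,E]$ has codimension $1$ in $N$.

The descendants at times $u\ge t$ are represented by the elements $x\in y+N$. Their heights change only by appending zeros. So by (c), for all $X,X'$ in $y+N$, the space $N_u(X,X')$ is one and the same $E$-subbimodule $N_u$ of $N$. We note two consequences.

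- The representatives of a vertex at time $u$ form the inverse image of an $E^\times$-orbit in $(y+N)/N_u$. This set is closed.
- The vertex of $x$ has a loop at time $u$ if and only if $N_u\not\subseteq N_{u+1}+[x,E]$.

*Every orbit in $y+N$ meets $y+E\alpha$.* After conjugation by an element of $1+\operatorname{rad}E$, we can write $x=y+\lambda\alpha+b$ with $b\in N_{t+1}$. If $\lambda=0$, then $X\cong Y$. Otherwise, since $K_{t+1}(Y,X)=0$, there is $h\in E$ with $xh-hy=-b$. The element $h$ is not invertible, because $X$ and $Y$ represent different vertices at time $t+1$. So $g=1+h$ is invertible, and
$$g^{-1}xg=y+\lambda g^{-1}\alpha.$$

Now consider the variety
$$\mathbb V=\{(x,\varphi)\mid x\in y+E\alpha,\ \varphi\in N^*,\ \varphi([x,E])=0\}.$$

*It has at most $c^s$ irreducible components.* Fix a linear extension of functionals from $N$ to $\operatorname{End}_k(P)$, and write $\varphi=\operatorname{tr}(f\,\cdot\,)$. Choose an idempotent $e\in\operatorname{End}_k(P)$ of rank at most $\dim A$ with $\alpha e=\alpha$. Put
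$$z=x-y,\qquad v=fz,\qquad w=ef.$$
Then $z=ze$, $v=ve$ and $w=ew$, so these three maps range over spaces of dimension at most $cs$. The condition $\varphi([x,E])=0$ reads
$$\varphi([y,h])=\operatorname{tr}\big((zw-v)h\big)\qquad\text{for all }h\in E.$$
Since $[y,E]$ has codimension $1$ in $N$, this expresses $f$ linearly in terms of $zw-v$ and one further scalar. After substituting, $\mathbb V$ is defined by equations of degree at most $3$ in at most $cs$ variables. By the Bézout inequality [H], equations of degree at most $D$ in $n$ variables define a set with at most $D^n$ irreducible components.

*Different loops give different components.* Consider a loop at a descendant $T$ at time $u$. Choose $x\in y+E\alpha$ representing an inert member of its pencil. Choose $\varphi$ which vanishes on $[x,E]$ but not on $N_u$. Let $C$ be an irreducible component of $\mathbb V$ through $(x,\varphi)$.

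For a general point $(x',\varphi')$ of $C$, we have $\varphi'(N_u)\ne0$. Hence $K_u(X',X')\ne0$, and $x'$ is active at time $u$. The active vertices give finitely many disjoint closed sets. As $C$ is irreducible, all its points lie over $T$.

At time $t+1\le u+1$ and later the same closedness holds. In particular, the active vertices at time $u+1$ give a closed set which does not contain $x$. So a general $x'$ is inert at time $u+1$. Thus $u$ is the last time at which a general point of $C$ is active, and $T$ is its vertex at that time. This shows that $C$ determines the loop. ∎

*Proof of Theorem 3:* For $s\le d$, let $b(s)$ be the number of active new vertices of size at most $s$, at all times together. At most $c$ of them occur at time $0$. For each of the others, the support of its representation contains an active vertex $T$ of size at most $s/2$. We count the choices.

- There are at most $c^s$ steps, by the Corollary.
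- Given the step, there are at most $c^s\,b(s/2)$ vertices $T$, by Lemma 4.
- Given $T$, there are at most $c^s$ dimension vectors.
- Given the dimension vector, there are at most $cs^3$ active vertices, by (Q1) and Lemma 3.

Hence $b(s)\le c^s(1+b(s/2))$, and therefore $b(d)\le c^d$. By Lemma 4 and the Corollary, there are at most $c^d$ active vertices, at all times together.

Now let $X$ be an indecomposable object of size at most $d$. It represents an inert vertex at the final time. Consider the first time at which it represents an inert vertex. This vertex determines $X$ up to isomorphism. Unless the time is $0$, it comes from an indecomposable representation whose support consists of active vertices. There are at most $c^d$ choices for the step and the dimension vector.

By (Q1), the indecomposable objects of size at most $d$ are therefore covered by at most $c^d$ pencils and at most $c^d$ single objects. The minimal presentation of a module of dimension $d$ has size at most $cd$. So (2) follows from Lemma 3.

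Finally, the cokernel of a pencil $x+T\alpha$, taken modulo its $k[T]$-torsion, is a bimodule which is free over $k[T]$. Its fibre at $\lambda$ is $\operatorname{Cok}x_\lambda$ for almost all $\lambda$. This proves (1). ∎

Theorem 3 is an upper bound. It leaves open whether the growth of a tame algebra can lie strictly between polynomial and exponential.
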